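\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\nd}{nd}
\begin{document}

\title{Entanglement entropy of evolving quantum fields in expanding universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entanglement entropy of a free scalar field whose state evolves with a Friedmann-Robertson-Walker universe. The field is placed on a spherical lattice of comoving spacing $a$ and treated analytically. For a sphere of radius $R\gg a$ we prove that $S_{ent}\simeq\kappa R^2/a^2$, and we determine $\kappa$ from the expansion history. In the Bunch-Davies states of de Sitter and power-law universes this law holds uniformly in time, so that no volume term ever develops. For a massless, minimally coupled field in de Sitter space we obtain $\kappa$ at all times as an integral over elliptic functions. It increases monotonically from the known ground state value $0.30$ and behaves at late times as $2.346\,(H\epsilon)^{2/3}$, where $\epsilon$ is the proper lattice spacing. For general mass and coupling, $\kappa$ stays bounded if and only if $m^2+12\xi H^2>5H^2/4$.
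\end{abstract}

\maketitle

\section{Introduction}

The idea that the entropy of a horizon reflects quantum correlations across it has lately been tested in a variety of time-dependent backgrounds. These include cosmological models \cite{BLM25}, gravitational collapse \cite{GHMV26} and evolving wormholes \cite{KL26}. The lattice computations in this area are mostly numerical, and they descend from the work of Bombelli {\it et al.} \cite{BKLS86} and Srednicki \cite{S93}.

Srednicki placed a massless field in flat space on a radial lattice of spacing $a$. For the ground state and a sphere of radius $R$ he found
\begin{equation}
S\simeq\kappa_0\,\frac{R^2}{a^2},\qquad \kappa_0\approx0.30 ,
\label{sred}
\end{equation}
a value later refined to $0.2954$ \cite{LNST10}. For ground states there is also a good analytical understanding. Plenio {\it et al.} \cite{PEDC05} bounded the entropy of harmonic lattices by the area. The coefficient can be approached through homogeneous massive chains \cite{KP18,MRC20}, whose entanglement spectrum was found by Peschel and Chung \cite{PC99}.

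M\"uller and Lousto \cite{ML95} carried the method over to closed, open and flat Friedmann-Robertson-Walker (FRW) universes. They took the sphere to be the event horizon, of comoving radius $r_H$, and fitted their data for a massless, minimally coupled field by
\begin{equation}
S_{ent}=0.30\,\frac{r_H^2}{a^2}.
\label{ml}
\end{equation}
At each time their field is in the instantaneous ground state. A field that starts in this state does not stay in it, however, because the expansion squeezes its modes.

The evolving state is less well understood. Maldacena and Pimentel \cite{MP13} computed a universal subleading term for large spheres in de Sitter space. Boutivas, Pastras and Tetradis \cite{BPT23} showed that the entropy of a single massless chain grows linearly with the number of e-folds, and related the rate to the few couplings that cross the boundary. In three space dimensions, Boutivas {\it et al.} \cite{BKPT23,BKPT24} observed numerically that the entropy rises with time and that no volume term appears during inflation, although one does appear in a subsequent radiation era. They also obtained the first correction to flat space in an early-time expansion, and remarked on the difficulty of finding an expression valid at all times \cite{BKPT24}. Such an expression is needed, in particular, when the lattice spacing is comparable to the Hubble radius, which is the choice advocated in Ref.~\cite{BKPT23}.

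Here we determine the leading term of the entropy for the evolving state. We prove an area law whose coefficient is a functional of the expansion history, Eq.~(\ref{area}), and recover Eq.~(\ref{ml}) as its limit for slow expansion. For de Sitter and power-law universes we show that the law is uniform in time, Eq.~(\ref{uniform}), and find a transition in the late-time behavior of the coefficient, Eq.~(\ref{late}). For the massless, minimally coupled field in de Sitter space we compute the coefficient at all times, Eq.~(\ref{exact}).

Section II sets up the lattice and derives the estimates on which the proofs rest. Section III describes the horizon and the quantum states. The results are obtained in Sec.~IV, and their meaning and limitations are discussed in Sec.~V.

\section{Computation of entanglement entropy for time-dependent states}

We write the FRW line element, with $k=0,\pm1$, in isotropic coordinates,
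\begin{equation}
ds^2=C^2(\eta)\left[d\eta^2-b^2(r)(dx^2+dy^2+dz^2)\right],\qquad
b(r)=\left(1+\frac{kr^2}{4\beta^2}\right)^{-1}.
\end{equation}
Let $\phi$ be a scalar field with mass $m$ and coupling $\xi$ to the scalar curvature $\mathcal R$. The field $\chi=C\phi$ propagates on the static geometry in square brackets, with a time-dependent mass. We expand it in real spherical harmonics and put each partial wave on the sites $r=ja$, $1\le j\le N$, with $\chi_{N+1}=0$. Region $A$ consists of the sites $j\le n$ and has radius $R=na$. Region $B$ is the rest.

Define $b_j=b(ja)/b(R)$, $q_j=j\,b_j^{3/2}\chi_j$ and $\tau=\eta/[a\,b(R)]$. After a constant rescaling of $\chi$, each partial wave evolves in $\tau$ with the Hamiltonian
\begin{align}
\mathcal H&=\tfrac12\,\Pi\cdot\Pi+\tfrac12\,q\cdot[K+Q(\tau)]\,q,\label{ham}\\
q\cdot Kq&=\sum_{j=1}^N\left[(j+\tfrac12)^2b_{j+1/2}(\chi_{j+1}-\chi_j)^2+l(l+1)\,b_j\chi_j^2\right],\label{K}\\
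Q&=a^2b^2(R)\left[C^2(m^2+\xi\mathcal R)-C^{-1}\partial_\eta^2C\right].
\end{align}
For $k=0$ this is the lattice of Refs.~\cite{S93,BKPT24}. Reference \cite{ML95} uses one-sided differences, whereas we use the manifestly positive form (\ref{K}). All angular momenta are kept.

By $n\to\infty$ we shall mean that $R/\beta$ is fixed and $N/n$ tends to a constant larger than one. For $k=-1$ the limiting radius of the lattice must be less than $2\beta$. The numbers $b_j$ then lie between two positive constants. The symbols $c$, $c_r$, $\gamma$, $\gamma_r$ denote positive constants, independent of $n$ and $l$, which may change from line to line. We also put
\begin{equation}
\mu=\frac{l+1/2}{n},\qquad \hat\mu=\max(1,\mu).
\end{equation}

The tridiagonal matrix $K$ has the following three properties.

(i) $K\ge c_0^2\mu^2$ for a fixed $c_0\in(0,1)$. For $l\ge1$ this follows from the centrifugal term, since $j\le cn$. For $l=0$, the Schwarz inequality applied to $\chi_j=\sum_{i\ge j}(\chi_i-\chi_{i+1})$ gives $\chi_j^2\le (c/j)\,q\cdot Kq$, whence $|q|^2\le cN^2q\cdot Kq$.

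(ii) Within $r$ sites of the boundary between $A$ and $B$, the off-diagonal elements are bounded by $c$ and the diagonal ones by $c_r\hat\mu^2$.

(iii) As $n\to\infty$ with $j-n$ fixed, $K_{j,j+1}\to-1$ and $K_{jj}=2+\mu^2+o(\hat\mu^2)$.

The states we consider are products over partial waves of
\begin{equation}
\psi(q)\propto\exp\left[-\tfrac12\,q\cdot w(K)\,q\right],\qquad w=U+iV,\quad U>0 .
\label{psi}
\end{equation}
We denote the argument of $w$ by $\lambda=\omega^2$ and write $D=\omega\,\partial_\omega$. The Schr\"odinger equation preserves the form (\ref{psi}) and is solved by
\begin{equation}
w=-i\dot v/v,\qquad \ddot v+(\lambda+Q)v=0,
\label{mode}
\end{equation}
where the dot is $d/d\tau$. Twice the covariance matrix of $(q,\Pi)$ is
\begin{equation}
G=\begin{pmatrix}U^{-1}&-U^{-1}V\\-VU^{-1}&U+VU^{-1}V\end{pmatrix}.
\label{G}
\end{equation}
Canonical transformations acting separately on $A$ and $B$ do not change the entropy. We may therefore multiply $w$ by a positive constant, add an imaginary constant to it, or drop the diagonal blocks $V_{AA}$ and $V_{BB}$ altogether.

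Let $\sqrt{1+z_j}$ be the symplectic eigenvalues of $G_{AA}$. The reduced state consists of thermal oscillators whose occupation numbers satisfy $z_j=4\bar n_j(\bar n_j+1)$. The entropy of one of them is
\begin{equation}
\sigma(z)=(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n=\frac12\int_0^1dt\,\ln\left(1+\frac{z}{1-t^2}\right),
\label{sigma}
\end{equation}
as one checks by differentiating in $z$. Let $\Omega$ be the symplectic matrix and $J=\Omega G$. From $J^2=-1$ we get $J_{AB}J_{BA}=-1-J_{AA}^2$, so that $J_{AB}J_{BA}$ has the eigenvalues $z_j$, each twice. Thus $S=\sum_l(2l+1)S_l$ with
\begin{equation}
S_l=\frac12\int_0^1dt\,\ln\frac{\det(G_{AA}+it\Omega)}{(1-t^2)^n}
=\frac14\int_0^1dt\,\ln\det\left(1+\frac{J_{AB}J_{BA}}{1-t^2}\right).
\label{det}
\end{equation}

Write $s_1(X)\ge s_2(X)\ge\dots$ for the singular values of $X$, and $\|X\|_p^p=\sum_js_j(X)^p$. We use the following standard facts \cite{B97}. The product of the $d$ largest moduli of eigenvalues of $XX'$ is at most $\prod_{j\le d}s_j(X)s_j(X')$. Next, $s_{2j-1}(X+X')\le s_j(X)+s_j(X')$. Finally, $\|\cdot\|_p^p$ is subadditive for $p\le1$. Since $\sigma(e^x)$ is convex and increasing, the first fact gives $S_l\le\frac12\sum_j\sigma(s_j(G_{AB})^2)$. Equation (\ref{sigma}) shows that $\sigma(s^2)\le cs^p$ for each $0<p<2$. Hence, for any splitting $G_{AB}=X+X'$,
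\begin{equation}
S_l\le c\left(\|X\|_p^p+\|X'\|_{p'}^{p'}\right),\qquad 0<p,p'<2 .
\label{Sbound}
\end{equation}
Except in one place we shall take $X'=0$.

The entropy also has a {\it continuity property}. If $G_{AB}$ converges in $\|\cdot\|_2$ and stays bounded in $\|\cdot\|_p$ for some $p<2$, then the last expression in (\ref{det}) converges to its value at the limit. Indeed, $J_{AB}J_{BA}$ converges in trace norm, so the determinant converges for every $t<1$ \cite{Si05}, and the integrand is bounded by $c(1-t^2)^{-p/2}$.

It remains to estimate blocks of the form $f(K)_{AB}$. We use piecewise polynomial approximation, a technique due to Birman and Solomyak \cite{BS77}. Suppose that, for some $Z>0$ and $L\ge1$,
\begin{equation}
|D^rf|\le c_r\,Z\,L^{r-1}(1+\omega/\hat\mu)^{\gamma_r}\qquad(r\ge1,\ \omega\ge c_0\mu).
\label{hyp}
\end{equation}
Let $e,e'$ be the unit vectors at the sites $n,n+1$, and let $\rho,\rho'$ be their spectral measures for $K$. By (ii), the $r$th moments of these probability measures are at most $c_r\hat\mu^{2r}$.

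If $P_A$ projects on $A$, then $[K,P_A]=K_{n,n+1}(e'e^T-ee'^T)$. In an eigenbasis of $K$, the elements of $[f(K),P_A]$ are those of $[K,P_A]$ multiplied by
\begin{equation}
f[\lambda,\lambda']=\frac{f(\lambda)-f(\lambda')}{\lambda-\lambda'}=\int_0^1ds\,f'\big(s\lambda+(1-s)\lambda'\big).
\label{dd}
\end{equation}
Therefore $f(K)_{AB}$ is, up to a bounded factor, a block of $T-T^T$, where $T$ has the singular values of the integral operator from $L^2(\rho')$ to $L^2(\rho)$ with kernel (\ref{dd}). In particular,
\begin{equation}
\|f(K)_{AB}\|_2^2\le c\iint|f[\lambda,\lambda']|^2\,d\rho(\lambda)\,d\rho'(\lambda').
\label{HS}
\end{equation}
Differentiating (\ref{dd}) and using (i) and $s\lambda\le s\lambda+(1-s)\lambda'$, we find
\begin{equation}
\left|\lambda^r\partial_\lambda^rf[\lambda,\lambda']\right|\le c_r\frac{Z}{\mu^2}L^r
\left(1+\frac{\omega}{\hat\mu}\right)^{\gamma_r}\left(1+\frac{\omega'}{\hat\mu}\right)^{\gamma_r}\qquad(r\ge0).
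\label{ddb}
\end{equation}

Split $T=\sum_iT_i$ according to $2^i\le\lambda/\hat\mu^2<2^{i+1}$. Divide the part of the $i$th interval above $c_0^2\mu^2$ into $d$ equal pieces. On each piece, replace the kernel by its Taylor polynomial of degree $r-1$ in $\lambda$. The resulting operator has rank at most $rd$. By (\ref{ddb}) and the bounds on the moments, its distance from $T_i$ in $\|\cdot\|_2$ is at most $c_rZ\mu^{-2}(L/d)^r\min(1,2^{-i})$. The singular value $s_{rd+d}(T_i)$ is at most $d^{-1/2}$ times this distance. Together with the case $r=0$, this gives
\[
s_j(T_i)\le c_rZ\mu^{-2}\min(1,2^{-i})\,j^{-1/2}(1+j/L)^{-r}.
\]
By (i), only $O(1+\ln(\hat\mu/\mu))$ negative values of $i$ occur. We choose $r>1/p$ and sum over $j$ and $i$, and conclude that (\ref{hyp}) implies
\begin{equation}
\|f(K)_{AB}\|_p^p\le c\left(\frac{Z}{\mu^2}\right)^pL^{1-p/2}\left(1+\ln\frac{\hat\mu}{\mu}\right),\qquad0<p\le1 .
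\label{key}
\end{equation}

\section{Geometry and quantum states of Robertson-Walker universes}

The sphere $r=R$ has proper area $\mathcal A=4\pi C^2b^2R^2$, and the proper lattice spacing there is $\epsilon=Cba$. Thus $R^2/a^2=\mathcal A/(4\pi\epsilon^2)$ for every $k$. If a finite conformal time $\Delta\eta$ remains to the universe, the event horizon lies at \cite{ML95}
\begin{equation}
r_H=\frac{2\beta}{\sqrt k}\tan\frac{\sqrt k\,\Delta\eta}{2\beta},
\label{rH}
\end{equation}
which reads $r_H=\Delta\eta$ for $k=0$. The horizon depends on the future of the universe and the state on its past. We therefore keep $R$ arbitrary, and one may set $R=r_H$ at the end.

We call a state {\it regular} if, for all $\omega>0$ and $r\ge1$,
\begin{equation}
|D^rU|\le c_r(1+\omega)^{r-1}U,\qquad |D^rV|\le c_r(1+\omega)^{r-1}(1+\omega^{-\gamma})\,U,
\label{reg}
\end{equation}
with $\gamma$ independent of $r$. The ground state $w=\omega$ is regular. We now verify the condition for two families of evolving states.

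The first family starts at a time $\tau_0$ from $w_0=U_0+iV_0$, where $U_0=(\lambda+m_0^2)^{1/2}$ and $m_0$, $V_0$ are real constants. This includes the instantaneous ground state of $\phi$ whenever $m^2+\xi\mathcal R\ge0$ at $\tau_0$; the constant $V_0$ comes from the passage to $\chi$. The state then evolves for a finite time with an arbitrary bounded $Q$. Take $v(\tau_0)=1$ and $\dot v(\tau_0)=iw_0$. The Wronskians of $v$ with $\bar v$ and with $\partial_\lambda v$ give
\begin{equation}
U=\frac{U_0}{|v|^2},\qquad Dw=\frac1{v^2}\left(Dw_0+2i\lambda\int_{\tau_0}^\tau v^2\,d\tau'\right).
\label{wr}
\end{equation}

Consider first $\omega\le1$. We have $v=v_1+iw_0v_2$ with $v_1,v_2$ entire in $\lambda$, and $\lambda\le U_0$. So $|D^rv|\le c_rU_0$ for $r\ge1$, and the bracket in (\ref{wr}) is $O(U_0)$ together with all its $D$ derivatives. Moreover $U_0={\rm Im}(\bar v\dot v)\le c|v|$. It follows that $|D^rw|\le c_rU$.

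For $\omega$ bounded away from zero we iterate the Volterra equation
\[
v=\cos\omega(\tau-\tau_0)+\frac{iw_0}{\omega}\sin\omega(\tau-\tau_0)-\frac1\omega\int_{\tau_0}^\tau d\tau'\sin\omega(\tau-\tau')\,Q(\tau')v(\tau').
\]
Both $v$ and $\dot v/i\omega$ equal $e^{i\omega(\tau-\tau_0)}+O(1/\omega)$. The remainders keep this order under differentiation in $\omega$, which only brings down bounded factors of time. Also $|v|\ge U_0/|\dot v|\ge c$. Hence
\begin{equation}
|D^r(w-\omega)|\le c_r\,\omega^r\quad(r\ge0),\qquad U\ge c\,\omega .
\label{wkb}
\end{equation}
These states are thus regular, with constants that depend only on bounds for $Q$, $\tau-\tau_0$, $m_0$ and $V_0$.

The second family consists of the Bunch-Davies states of the flat universes $C\propto|\eta|^{-\alpha}$, with $\eta<0$ and $\alpha>0$. De Sitter space is the case $\alpha=1$, and for other $\alpha$ we take $m=0$. Then $Q=-(\nu^2-\frac14)/\tau^2$. In terms of the Hubble rate $H$,
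\begin{equation}
\nu^2=\frac14+(1-6\xi)\,\alpha(\alpha+1)-\frac{m^2}{H^2},\qquad h\equiv\frac1{|\tau|}=\frac{H\epsilon}{\alpha}.
\label{nu}
\end{equation}
The parameter $h$ grows from $0$ to $\infty$ and will serve as our time variable. The mode function is $v=|\tau|^{1/2}H_\nu^{(2)}(x)$ with $x=\omega/h$. Up to a positive factor and an imaginary constant, the state is therefore
\begin{equation}
w=iD\ln H^{(2)}_\nu(x)=ix\frac{H^{(2)}_{\nu-1}(x)}{H^{(2)}_\nu(x)}-i\nu .
\label{BD}
\end{equation}

We need the standard limiting forms of the Hankel functions \cite{NIST}. At large $x$ they give $w=x-i/2+O(1/x)$, an expansion which may be differentiated. For $x\le1$, $w$ is bounded. As $x\to0$,
\begin{equation}
U\simeq\frac{2\pi}{\Gamma(\nu)^2}\left(\frac x2\right)^{2\nu}\quad(\nu>0),\qquad U\simeq\frac{\pi}{2\ln^2x}\quad(\nu=0),
\label{U0}
\end{equation}
while for imaginary $\nu$ the function $U$ stays away from zero.

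Bessel's equation is equivalent to $DU=-2UV$ and $DV=\nu^2-x^2+U^2-V^2$. For $Y=DV/U$ these equations imply
\begin{equation}
D(Y-2U)=-2x^2/U .
\label{Y}
\end{equation}
Put $g(x)=1+\int_x^1x'dx'/U(x')$ for $x\le1$, and $g=1$ for $x\ge1$. For $x\le1$ the equations for $DU$ and $DV$ show that every $D^rU/U$ is bounded. In particular, $U$ varies by a bounded factor between $x$ and $2x$, so that $x^2/U\le cg$. Equation (\ref{Y}) then gives $|D^rY|\le c_rg$ for all $r\ge0$. Together with the expansion at large $x$, this yields
\begin{equation}
|D^rU|\le c_rU,\qquad|D^rV|\le c_r\,g(x)\,U\qquad(x>0,\ r\ge1),
\label{BDreg}
\end{equation}
with constants independent of $h$.

By (\ref{U0}), $g$ is bounded if $\nu^2<1$. These states are regular with the same constants for all $h$. If $\nu\ge1$, Eq.~(\ref{Y}) gives, as $x\to0$,
\begin{equation}
Y\simeq2g\simeq\begin{cases}\dfrac2\pi\,\Gamma(\nu)\Gamma(\nu-1)\,(2/x)^{2\nu-2},&\nu>1,\\[2mm] \dfrac4\pi\ln(1/x),&\nu=1.\end{cases}
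\label{Y0}
\end{equation}
These states are regular too, but with common constants only for bounded $h$.

\section{Entanglement entropy in expanding universes}

We begin with an arbitrary regular state. In the $l$th partial wave, normalize it so that $w(\mu^2)=1$. Integration of (\ref{reg}) with $r=1$ bounds $U$, $1/U$ and $|V|$, for $\omega\ge c_0\mu$, by fixed powers of $\omega/\mu$ and $\hat\mu/\mu$. By Leibniz's rule, each entry of $G$ then satisfies (\ref{hyp}) with $L=\hat\mu$ and $Z=(\hat\mu/\mu)^\gamma$, where $\gamma$ does not depend on $r$.

For $\mu\le1$ we use (\ref{Sbound}) and (\ref{key}) with a small $p$. For $\mu\ge1$, Eq.~(\ref{key}) gives $\|G_{AB}\|_{5/3}\le\|G_{AB}\|_1\le c\mu^{-3/2}$. The result is
\begin{equation}
S_l\le c\min(\mu^{-1},\mu^{-5/2}).
\label{dom}
\end{equation}

Now let $n\to\infty$ with $\mu^2\to\Lambda>0$, and number the sites from the boundary. By (iii), the elements of $K$ tend to those of the infinite homogeneous chain $K_\Lambda$ with dispersion relation $\lambda=\Lambda+2-2\cos\theta$. The moments of $\rho$ and $\rho'$ converge as well. Their weight outside any neighborhood of $[\Lambda,\Lambda+4]$ therefore tends to zero, even when it is multiplied by a polynomial.

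Given an entry $f$ of $G$, choose a polynomial $P$ with $|f'-P'|<\delta$ on such a neighborhood. By (\ref{HS}) and (\ref{ddb}), the upper limit of $\|(f-P)(K)_{AB}\|_2$ is at most $c\delta$, and the same bound holds for $K_\Lambda$. The block $P(K)_{AB}$ has a fixed finite number of nonzero elements, each of which converges. Hence $G_{AB}$ converges in $\|\cdot\|_2$. It is bounded in $\|\cdot\|_1$ by (\ref{key}), so the continuity property shows that $S_l$ tends to
\begin{equation}
S_\infty(\Lambda)=\frac14\int_0^1dt\,\ln\det\left(1+\frac{\mathcal J^2}{1-t^2}\right),
\label{Sinf}
\end{equation}
where $\mathcal J$ is the Hankel matrix with the $2\times2$ blocks
\[
\mathcal J_{jj'}=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i(j+j'+1)\theta}\,\Omega\,G(\Lambda+2-2\cos\theta),\qquad j,j'\ge0 .
\]

The quantity $S/n^2=n^{-1}\sum_l2\mu S_l$ is a Riemann sum in $\mu$, and (\ref{dom}) provides an integrable majorant. By dominated convergence, {\it for every regular state and for $k=0,\pm1$,}
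\begin{equation}
S=\big(\kappa[w]+o(1)\big)\frac{R^2}{a^2},\qquad\kappa[w]=\int_0^\infty d\Lambda\,S_\infty(\Lambda)<\infty .
\label{area}
\end{equation}
The choice $w=\omega$ identifies the constant in (\ref{sred}) as $\kappa_0=\kappa[\omega]$.

The error in (\ref{area}) is uniform over all states that obey (\ref{reg}) with given constants. To see this, take any sequence $w_i$ of such states, normalized by $w_i(1)=1$. By the Arzel\`a-Ascoli theorem a subsequence converges locally, with all derivatives, to a regular $w$. Along it, the argument above gives $S/n^2\to\kappa[w]$ for every choice of $n_i\to\infty$. A sufficiently fast choice shows that $\kappa[w_i]\to\kappa[w]$. Hence $S/n^2-\kappa[w_i]\to0$ for every choice.

Equation (\ref{area}) describes an expansion that is appreciable on the time scale of the lattice. Consider next the opposite situation, in which the universe, the initial time and the final time are all fixed while $a\to0$. The state belongs to the first family of Sec.~III, but $\tau-\tau_0$ is now of order $n$. In the time variable $\tau/n$ the mode equation does not depend on $n$, so (\ref{wkb}) holds with $\omega$ and $w$ replaced by $n\omega$ and $nw$. Note that $n\omega\ge c_0/2$.

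Divide $w$ by $\mu$ and write $G={\rm diag}(\mu/\omega,\omega/\mu)+\delta G$. The first term belongs to the ground state, and the second obeys
\[
|D^r\delta G|\le c_r(n\mu)^{r-1}(\omega/\mu)^r\qquad(r\ge0).
\]
Thus $\delta G_{AB}$ has operator norm at most $c/(n\mu)$, and its rank is at most $2n$. For $\mu\ge1$, Eq.~(\ref{key}) with $Z=1$ and $L=n\mu$ also gives $\|\delta G_{AB}\|_1\le cn^{1/2}\mu^{-3/2}$. Combining these bounds,
\[
\|\delta G_{AB}\|_{7/4}^{7/4}\le c\,n^{-1/4}\min(\mu^{-7/4},\mu^{-9/4}).
\]
This vanishes at fixed $\mu$ and is integrable against $\mu\,d\mu$. With $X'=\delta G_{AB}$ in (\ref{Sbound}), dominated convergence applies again and gives $S/n^2\to\kappa_0$. In this limit Eq.~(\ref{ml}) therefore holds for the evolved state as well, whatever the scale factor and the spatial curvature.

We now turn to the Bunch-Davies states (\ref{BD}) and denote their coefficient by $\kappa_\nu(h)$. If $\nu^2<1$, the uniformity just proved shows that $\kappa_\nu$ is bounded and that (\ref{area}) holds uniformly for all $h$. For $0<\nu<1$ the small-$x$ form of (\ref{BD}) is $w+i\nu\propto(1-i\cot\pi\nu)x^{2\nu}$, with a positive factor. So in this range $\kappa_\nu(h)$ tends to $\kappa[(1-i\cot\pi\nu)\lambda^\nu]$ at late times.

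For $\nu\ge1$ we must still treat the case in which $n$ and $h$ both tend to infinity, at arbitrary relative rates. Define
\begin{equation}
\Lambda_*=\left[\frac{\Gamma(\nu)\Gamma(\nu-1)}{\pi}\right]^{1/\nu}(2h)^{2-2/\nu}\quad(\nu>1),\qquad\Lambda_*=\frac2\pi\ln h\quad(\nu=1),
\label{Lstar}
\end{equation}
and put $y=\mu^2/\Lambda_*$. We may assume $\Lambda_*\ge1$. All constants below are independent of $h$.

Normalize again by $w(\mu^2)=1$, and in (\ref{G}) replace $V(K)$ by the matrix $\hat V$ obtained by dropping its diagonal blocks. The limiting forms of $U$ show that it is increasing up to a constant factor, so $U(K)^{-1}\le c$. By (\ref{BDreg}), the functions $U$, $1/U$ and $V$ satisfy (\ref{hyp}) with $L=1$. For the first two we can take $Z=(\hat\mu/\mu)^\gamma$, and for $V$ the same value times $g(\mu/h)$. Absorbing the logarithm of (\ref{key}) in the power, we get for every $p\le1$
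\[
\|G_{AB}\|_p\le c\,(\Theta+\Theta^2),\qquad\Theta=g(\mu/h)\,\mu^{-2}(\hat\mu/\mu)^\gamma .
\]

Equation (\ref{Y0}) and the inequality $\mu^{-2}\le1/y$ give $\Theta\le c/y$ for $y\ge1$, and $\Theta\le cy^{-\gamma}$ for $y\le1$. We apply (\ref{Sbound}) with $p=3/2$ in the first case and with a small $p$ in the second, and obtain
\begin{equation}
S_l\le c\min(y^{-1/2},y^{-3/2}).
\label{dom2}
\end{equation}

Next let $y$ tend to a positive limit, so that $\mu\to\infty$ and $\mu/h\to0$. The blocks $U_{AB}$ and $(U^{-1})_{AB}$ are $O(\mu^{-2})$ in trace norm. By (\ref{U0}) and (\ref{Y0}), locally uniformly in $\lambda/\mu^2$,
\[
U\to(\lambda/\mu^2)^\nu,\qquad\partial_\lambda V=\frac{UY}{2\lambda}\to y^{-\nu}.
\]
By (iii), the measures $\rho$ and $\rho'$ concentrate at $\lambda/\mu^2=1$. Hence $U^{-1}e-e\to0$, and likewise for $e'$. Equations (\ref{HS}) and (\ref{ddb}), applied to $V-y^{-\nu}\lambda$, show that $\hat V\to-y^{-\nu}(ee'^T+e'e^T)$ in $\|\cdot\|_2$.

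It follows that $G_{AB}$ converges to the corresponding block for just two oscillators, in the state
\[
\exp\left[-\tfrac12(q_n^2+q_{n+1}^2)+iy^{-\nu}q_nq_{n+1}\right].
\]
This state has $z=y^{-2\nu}$, so the continuity property gives $S_l\to\sigma(y^{-2\nu})$. Now $S/(n^2\Lambda_*)$ is a Riemann sum in $\sqrt y$ of $2\sqrt y\,S_l$, dominated by means of (\ref{dom2}). Using (\ref{sigma}) and $\int_0^\infty dy\ln(1+y^{-2\nu})=\pi/\sin(\pi/2\nu)$, we find
\begin{equation}
\frac{S}{n^2\Lambda_*}\to\int_0^\infty dy\,\sigma(y^{-2\nu})
=\frac{\pi^{3/2}\,\Gamma\!\left(1-\frac1{2\nu}\right)}{4\sin\frac{\pi}{2\nu}\;\Gamma\!\left(\frac32-\frac1{2\nu}\right)}\equiv F_\nu .
\label{Fnu}
\end{equation}

Letting $n$ grow sufficiently fast with $h$, we deduce that $\kappa_\nu(h)/\Lambda_*\to F_\nu$ as well. Every sequence of values of $h$ has a subsequence which is bounded or tends to infinity, and both cases are now covered. We conclude that {\it for every real $\nu^2$ the area law holds uniformly in time,}
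\begin{equation}
\lim_{n\to\infty}\ \sup_{h>0}\ \frac{\left|S/n^2-\kappa_\nu(h)\right|}{1+\kappa_\nu(h)}=0,
\label{uniform}
\end{equation}
{\it and as $h\to\infty$ its coefficient behaves as}
\begin{equation}
\kappa_\nu(h)=O(1)\quad(\nu^2<1),\qquad
\kappa_1(h)\simeq\frac\pi2\ln h,\qquad
\kappa_\nu(h)\simeq F_\nu\Lambda_*\propto h^{2-2/\nu}\quad(\nu>1).
\label{late}
\end{equation}
In de Sitter space the threshold $\nu=1$ lies at $m^2+12\xi H^2=5H^2/4$.

Finally, we evaluate (\ref{Sinf}) at all times for the massless, minimally coupled field in de Sitter space, which has $\nu=3/2$ and $h=H\epsilon$. Here (\ref{BD}) is equivalent to $w=\omega^2/(\omega-ih)$. A Fourier transformation at every site replaces $w$ by
\begin{equation}
w(K_\Lambda)^{-1}=K_\Lambda^{-1/2}-ihK_\Lambda^{-1}.
\label{inv}
\end{equation}
This and the other local transformations below act on $J_{AB}J_{BA}$ by similarity, so they leave (\ref{Sinf}) unchanged. The advantage of (\ref{inv}) is that the off-diagonal block of $K_\Lambda^{-1}$ has rank one.

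Define a modulus $0<\zeta<1$ by $\Lambda=(1-\zeta)^2/\zeta$, and let $\zeta'=(1-\zeta^2)^{1/2}$. Let $I$ and $E$ be the complete elliptic integrals of the first and second kind with modulus $\zeta$, and $I'$ that of the first kind with modulus $\zeta'$. The dispersion relation factorizes as $\lambda=|1-\zeta e^{i\theta}|^2/\zeta$. Label the sites of each half chain by $0,1,2,\dots$ from the boundary, and write $e_x=(1,x,x^2,\dots)$. Shrinking the contour of the Fourier integrals onto $[0,\zeta]$ gives
\[
(K_\Lambda^{-1/2})_{AB}=\frac{\sqrt\zeta}{\pi}\int_0^\zeta dx\,\sqrt{\frac{x}{(1-\zeta x)(\zeta-x)}}\;e_xe_x^T,\qquad
(K_\Lambda^{-1})_{AB}=\frac{\zeta^2}{\zeta'^2}\,e_\zeta e_\zeta^T .
\]

Regard sequences as power series, and let $W$ be multiplication by $W(x)=\zeta^{-1/4}(1-\zeta x)^{1/2}$. This operator is bounded and invertible. It satisfies $W^Te_x=W(x)e_x$ and, because $|W(e^{i\theta})|^2=\omega$, also $W^T(K_\Lambda^{-1/2})_{AA}W=1$. We change variables by $W$ on both sides and drop the local phases. In the new variables $X$ of $A$ and $X'$ of $B$, the state is
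\begin{equation}
\exp\left[-\tfrac12|X|^2-\tfrac12|X'|^2-X\cdot MX'+ih\,(u\cdot X)(u\cdot X')\right],
\label{normal}
\end{equation}
with
\[
M=\frac1\pi\int_0^\zeta dx\,\sqrt{\frac{x(1-\zeta x)}{\zeta-x}}\;e_xe_x^T,\qquad u=\zeta^{3/4}e_\zeta .
\]

The matrix $M$ is diagonalized by an elliptic substitution, of the kind used by Yang for the Ising model \cite{Y52}. With $x=\zeta\sn^2s$ we have $M=\mathcal B\mathcal B^T$, where $\mathcal B^T$ maps a sequence $X$ to the function $(2\zeta/\pi)^{1/2}\sn s\,\dn s\;e_x\cdot X$ in $L^2(0,I)$. The addition theorem and the Fourier series of $\cn$ \cite{NIST} give for the kernel of $\mathcal B^T\mathcal B$
\[
\frac{2\zeta}{\pi}\,\frac{\sn s\,\dn s\,\sn s'\,\dn s'}{1-\zeta^2\sn^2s\,\sn^2s'}
=\frac\zeta\pi\left[\cn(s-s')-\cn(s+s')\right]=\sum_{j\ge0}M_j\,\varphi_j(s)\varphi_j(s'),
\]
where
\begin{equation}
\varphi_j(s)=\sqrt{\frac2I}\,\sin\frac{(2j+1)\pi s}{2I},\qquad M_j=\sech\vartheta_j,\qquad\vartheta_j=\left(j+\frac12\right)\frac{\pi I'}{I}.
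\end{equation}

Since $\mathcal B^T$ is injective, the normalized eigenvectors $X_j$ of $M$ form a basis and obey $\mathcal B^TX_j=M_j^{1/2}\varphi_j$. Evaluating this identity at $s=I$, where $x=\zeta$, gives the components of $u$:
\begin{equation}
u_j^2=\frac{\pi\sqrt\zeta}{I\zeta'^2}\,M_j .
\label{uj}
\end{equation}
At $h=0$ we get $z_j=M_j^2/(1-M_j^2)=1/\sinh^2\vartheta_j$, which is the spectrum of Ref.~\cite{PC99}.

To include $h$ we first keep finitely many eigenvectors; the continuity property allows this truncation to be removed afterwards. Put $\Sigma=(1-M^2)^{-1}$ and $\mathcal N=-h\,uu^TM$. The state (\ref{normal}) has
\[
G_{AA}=\begin{pmatrix}\Sigma&\Sigma\mathcal N^T\\ \mathcal N\Sigma&\ 1+h^2|u|^2uu^T+\mathcal N\Sigma\mathcal N^T\end{pmatrix}.
\]
Taking the Schur complement, with $\Delta=1-t^2+t^2M^2$, we obtain
\[
\det(G_{AA}+it\Omega)=\det\Sigma\,\det\left[\Delta+h^2|u|^2uu^T+ith\,(uu^TM-Muu^T)\right].
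\]

The perturbation of $\Delta$ has rank two. In terms of $\alpha_r=u\cdot M^r\Delta^{-1}u$, it multiplies the determinant by $1+h^2[\,|u|^2\alpha_0-t^2(\alpha_0\alpha_2-\alpha_1^2)]$. Since $|u|^2=(1-t^2)\alpha_0+t^2\alpha_2$, this factor is $1+h^2\Phi$ with
\begin{equation}
\Phi=(1-t^2)\,\alpha_0^2+t^2\alpha_1^2 .
\label{Phi0}
\end{equation}

Now set $t=\tanh y$. The eigenvalues of $\Delta$ become $\cosh(\vartheta_j+y)\cosh(\vartheta_j-y)/(\cosh\vartheta_j\cosh y)^2$, and (\ref{uj}) gives $\Phi=\pi^2\zeta\,(\Phi_1^2+\Phi_2^2)/(4I^2\zeta'^4)$, where
\[
\Phi_1=\sum_{j\ge0}\left[\sech(\vartheta_j+y)+\sech(\vartheta_j-y)\right],\qquad
\Phi_2=\sum_{j\ge0}\left[\tanh(\vartheta_j+y)-\tanh(\vartheta_j-y)\right].
\]
The first sum is the partial fraction expansion of $(2I\zeta/\pi)\nd(s,\zeta')$ at $s=2Iy/\pi$ \cite{NIST}. The elliptic functions $d\Phi_2/dy$ and $\Phi_1^2$ have the same principal parts, so they differ by a constant. Parseval's identity for the series of $\cn$ gives $2\sum_jM_j^2=(2I/\pi)^2(E/I-\zeta'^2)$, which fixes this constant at $y=0$. Therefore
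\begin{equation}
\Phi(\zeta,y)=\frac{\zeta}{\zeta'^4}\left\{\zeta^2\nd^2(s,\zeta')+\left[\int_0^sds'\left(\zeta^2\nd^2(s',\zeta')-1+\frac EI\right)\right]^2\right\},\qquad s=\frac{2Iy}{\pi}.
\label{Phi}
\end{equation}

Inserting this into (\ref{det}) and (\ref{area}), we arrive at the formula that replaces Eq.~(\ref{ml}). {\it For a massless, minimally coupled field in the Bunch-Davies state of de Sitter space, as $R/a\to\infty$ and uniformly in time,}
\begin{equation}
\begin{split}
S_{ent}&\simeq\kappa(H\epsilon)\,\frac{R^2}{a^2},\\
\kappa(h)&=\kappa_0+\frac12\int_0^1d\zeta\left(\frac1{\zeta^2}-1\right)\int_0^\infty\frac{dy}{\cosh^2y}\,\ln\left[1+h^2\,\Phi(\zeta,y)\right].
\end{split}
\label{exact}
\end{equation}
Since $\Phi>0$, the coefficient increases strictly with time. It is also a convex function of the number of e-folds, $\ln h$.

The behavior at early times follows from two estimates. For $\Lambda\le1$, the bounds $\zeta\le\dn(s,\zeta')\le1$ and $E=1+O(\zeta'^2I)$ give, uniformly in $y$,
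\[
\Phi=\frac{1+4y^2/\pi^2}{4\Lambda}\left[1+O(\Lambda^{1/4})\right].
\]
For $\Lambda\ge1$, we use in (\ref{Phi0}) that each eigenvalue of $\Delta$ is at least $\max(1-t^2,M_j^2)$. This gives $\Phi\le c\,\zeta\,(\sum_jM_j^{1/2})^2\cosh y\le c\Lambda^{-2}\cosh y$, so this range contributes $O(h^2)$. With $\int_0^\infty dy\,(1+4y^2/\pi^2)\sech^2y=4/3$, and with (\ref{late}) for the opposite limit, we obtain
\begin{align}
\kappa(h)&=\kappa_0+\frac{h^2}{3}\ln\frac1h+O(h^2),&&h\to0,\label{early}\\
\kappa(h)&\simeq\frac{\pi^{3/2}\,\Gamma(2/3)}{2\sqrt3\;\Gamma(7/6)}\,h^{2/3}\approx2.346\,h^{2/3},&&h\to\infty .\label{dSlate}
\end{align}

\section{Discussion}

The number $0.30$ in Eq.~(\ref{ml}) is the initial value of a function of time. In a universe that remains de Sitter forever, the horizon has $r_H/a=1/h$. A horizon much larger than the lattice spacing then implies a small $h$, and our results confirm the formula of M\"uller and Lousto for the Bunch-Davies state. If inflation ends, the event horizon can be much larger than the Hubble radius during inflation. In that case $r_H/a$ may be large for any $h$, and the entropy of the horizon during the inflationary stage is given by Eq.~(\ref{exact}) with $R=r_H$.

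Equation (\ref{early}) provides a check. Its logarithm contributes $(\mathcal AH^2/12\pi)\ln(1/H\epsilon)$ to the entropy, a term of the form anticipated in Ref.~\cite{MP13}. The coefficient agrees with that of the known mass term $(\mathcal Am^2/24\pi)\ln(m\epsilon)$ \cite{HW11}, if the prefactor $m^2$ is replaced by the effective value $-2H^2$ for $\chi$.

Equation (\ref{uniform}) proves the absence of a volume term during inflation, which was observed numerically in Refs.~\cite{BKPT23,BKPT24}, and extends it to all masses and couplings and to power-law expansion. There is no conflict with the volume term of the radiation era. The constants in (\ref{reg}) grow with the duration of that era, and Eq.~(\ref{area}) refers to large spheres at a fixed duration.

The power law (\ref{dSlate}) is likewise compatible with the linear growth in e-folds of a single chain \cite{BPT23}. It arises because the number of strongly entangled partial waves, which is of order $n^2\Lambda_*$, itself grows. The threshold $\nu=1$ is the point at which the mode functions cease to be square integrable in conformal time up to $\eta=0$.

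Like Eqs.~(\ref{sred}) and (\ref{ml}), our coefficients belong to a definite regularization. In particular, for $h\gg1$ the lattice spacing exceeds the Hubble radius, and Eq.~(\ref{late}) is a statement about the radial lattice with all angular momenta retained. We have determined the leading term in $R/a$ and have not estimated the rate at which it is approached, so the subleading logarithms of Refs.~\cite{LNST10,MP13,BKPT24} are outside our analysis. For collapsing matter the coupling matrices at different times do not commute, and the state no longer has the form (\ref{psi}). An extension to black hole formation would therefore require a substitute for the estimate (\ref{key}).

\end{document}
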